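\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\dot H^s_\Omega}
\newcommand{\Cc}{C^\infty_c(\R^n)}

\begin{document}

\title[Solvability of nonlocal Neumann problems]{Nonlocal Neumann problems:\\ the exact conditions for solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the fractional Laplacian with the exterior Neumann condition of Dipierro, Ros-Oton and Valdinoci in an arbitrary open set, bounded or not. We prove that a solution of finite energy exists if and only if an explicit integral of the data converges. This integral is comparable to the energy of the solution, with constants that do not depend on the set.

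For data that are only integrable, we prove that an entropy solution exists if and only if the compatibility condition holds, and that it is unique up to constants. Finally, we show that uniqueness can fail without the entropy condition, even in a bounded Lipschitz domain.
\end{abstract}

\maketitle

\section{Introduction and results}

In this paper we determine the data $f$ and $g$ for which one can solve
\begin{equation}\label{N}
\left\{ \begin{array}{rcll}
(-\Delta)^su&=&f&\textrm{in }\Omega, \\
\mathcal N_su&=&g&\textrm{in }\R^n\setminus\Omega.
\end{array}\right.
\end{equation}
We take $n\ge1$, $s\in(0,1)$ and any nonempty open set $\Omega\subset\R^n$. The two operators are
\[
(-\Delta)^su(x)=c_{n,s}\,\mathrm{PV}\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad
\mathcal N_su(x)=c_{n,s}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy .
\]
We merge the data into the single function $F:=f\chi_\Omega+g\chi_{\R^n\setminus\Omega}$. With $Q_\Omega:=\R^{2n}\setminus(\R^n\setminus\Omega)^2$ and
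\[
\E(u,v):=\frac{c_{n,s}}2\iint_{Q_\Omega}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy,
\]
problem \eqref{N} then reads
\begin{equation}\label{weak}
\E(u,v)=\int_{\R^n}Fv\qquad\textrm{for all }v\in\Cc .
\end{equation}
A \emph{weak solution} is a function that satisfies \eqref{weak} and has finite energy $\E(u,u)$.

The problem was introduced by Dipierro, Ros-Oton and Valdinoci. Their existence theorem \cite[Theorem 3.9]{DRV} assumes that $\Omega$ is bounded and Lipschitz, that $f\in L^2(\Omega)$ and $g\in L^1(\R^n\setminus\Omega)$, and that $g=\mathcal N_s\psi$ for some $C^2$ function $\psi$. It states that a weak solution then exists precisely under the compatibility condition
\begin{equation}\label{comp}
\int_\Omega f+\int_{\R^n\setminus\Omega}g=0,
\end{equation}
and that it is unique up to constants. The assumption involving $\psi$ cannot simply be deleted. Later works replaced it by weighted $L^2$ bounds on $g$, which are not necessary, or by the abstract requirement that $g$ lie in the dual of a trace space; see \cite{FK,GH,MY} and Section~\ref{S6}.

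We give a condition that is explicit, necessary and sufficient. The geometry enters only through the weight
\[
W(x,r):=\int_\Omega\frac{dz}{(r+|x-z|)^{n+2s}},\qquad x\in\R^n,\ r>0 .
\]
We fix once and for all a real radial function $\varphi\in C^\infty_c(B_1)$ with $\int\varphi=0$, normalized so that $\int_0^\infty\widehat\varphi(r\xi)^2\,\frac{dr}r=1$ for $\xi\ne0$. Here $\widehat\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}dx$. We write $\varphi_r(x)=r^{-n}\varphi(x/r)$ and define
\begin{equation}\label{I}
\I(F):=\int_0^\infty\!\!\int_{\R^n}\frac{|\varphi_r*F(x)|^2}{W(x,r)}\,\frac{dx\,dr}r .
\end{equation}

Section~\ref{S2} describes the energy space in terms of $W$. From this description we obtain, in Section~\ref{S3}, our main result (Theorem~\ref{main}):
\bigskip

\noindent{\it Let $\Omega$ be any nonempty open set and $F\in L^1(\R^n)+L^2(\R^n)$. Then \eqref{N} has a weak solution if and only if $\I(F)<\infty$. The solution is unique up to constants, and
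\[C^{-1}\I(F)\le\E(u,u)\le C\,\I(F),\]
where $C$ depends only on $n$ and $s$.}
\bigskip

No sign is imposed on the data, and measures are allowed as well. Condition \eqref{comp} does not appear because, in the sets where it is needed, it follows from the convergence of \eqref{I} at $r=\infty$. Proposition~\ref{parab} identifies these sets. In the setting of \cite{DRV} the criterion takes a simpler form (Corollary~\ref{lip}):
\bigskip

\noindent{\it Let $\Omega$ be a bounded Lipschitz domain, $f\in L^2(\Omega)$, $g\in L^1(\R^n\setminus\Omega)$ and $d(x)=\mathrm{dist}(x,\Omega)$. A weak solution exists if and only if \eqref{comp} holds,
\[g\chi_{\R^n\setminus\Omega}\in H^{-s}(\R^n)\qquad\textrm{and}\qquad\int_{\R^n\setminus\Omega}g^2\,d^{2s}(1+d)^n<\infty .\]}
\medskip

In Section~\ref{S4} we allow infinite energy. The conclusion of \cite[Theorem 3.9]{DRV} then holds with no assumption other than integrability (Theorem~\ref{L1}):
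\bigskip

\noindent{\it Let $\Omega$ be any nonempty open set, $f\in L^1(\Omega)$ and $g\in L^1(\R^n\setminus\Omega)$. Then \eqref{N} has an entropy solution if and only if \eqref{comp} holds. This solution is unique up to constants, and it satisfies \eqref{weak} with absolutely convergent integrals.}
\bigskip

One would like \eqref{weak} alone to determine the solution, at least in bounded domains. Section~\ref{S5} shows that it does not (Theorem~\ref{nonuniq}):
\bigskip

\noindent{\it If $n\ge2$ and $s>\frac12$, there is a bounded Lipschitz domain in which \eqref{weak} with $F=0$ has a nonconstant solution, all the integrals being absolutely convergent.}
\bigskip

Section~\ref{S6} discusses the earlier literature and the origin of the tools that we use.

\section{The energy space}\label{S2}

We abbreviate $K=|x-y|^{-n-2s}$ and $\delta u=u(x)-u(y)$, and we set
\[
[u]^2:=\int_\Omega\int_{\R^n}|\delta u|^2K\,dy\,dx,\qquad \HH:=\{u:\R^n\to\R\textrm{ measurable}:\ [u]<\infty\}.
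\]
For a nonnegative symmetric integrand, the integrals over $Q_\Omega$ and over $\Omega\times\R^n$ differ by at most a factor $2$. In particular $\E(u,u)$ is comparable to $[u]^2$.

We let $\omega(x):=(1+|x|)^{-n-2s}$ and $L^p_\omega:=L^p(\R^n,\omega\,dx)$, and $\bar u$ denotes the mean of $u$ with respect to $\omega\,dx$. We also fix a ball $B_*\subset\Omega$, and observe that
\begin{equation}\label{Kw}
K\ge c\,\omega(y)\qquad\textrm{for }x\in B_*,\ y\in\R^n .
\end{equation}
Unless we say otherwise, constants may depend on $\Omega$.

\begin{lem}\label{basic}
For $u\in\HH$ we have $u\in L^2_\omega$ and $\|u-\bar u\|_{L^2_\omega}\le C[u]$. The quotient $\HH/\R$ is a Hilbert space with scalar product $\E$.

Moreover, if $w_j\to w$ a.e.\ and $[w_j]$ is bounded, then $w\in\HH$ and $\E(v,w_j)\to\E(v,w)$ for all $v\in\HH$.
\end{lem}

\begin{proof}
There is $x\in B_*$ with $\int|\delta u|^2K\,dy\le[u]^2/|B_*|$. By \eqref{Kw} we get $\|u-u(x)\|_{L^2_\omega}\le C[u]$, which implies the inequality. Hence a Cauchy sequence with zero means converges in $L^2_\omega$, and a.e.\ along a subsequence. By Fatou's lemma it converges in energy.

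For the last claim, the functions $K^{1/2}\delta w_j$ are bounded in $L^2(Q_\Omega)$ and converge a.e., so they converge weakly.
\end{proof}

\subsection{Square function estimates}

By Plancherel's theorem,
\begin{equation}\label{planch}
\int_0^\infty\|\varphi_r*h\|_{L^2}^2\,\frac{dr}r=\|h\|_{L^2}^2 .
\end{equation}
For the same reason, Calder\'on's formula holds for $h\in\Cc$ in the form
\begin{equation}\label{cald}
h^{(j)}:=\int_{1/j}^j\varphi_r*\varphi_r*h\,\frac{dr}r\longrightarrow h\qquad\textrm{in }H^N(\R^n)\textrm{ for every }N .
\end{equation}
We need a localized version of \eqref{planch}.

\begin{lem}\label{local}
Let $d:\R^n\to[0,\infty)$ be $1$-Lipschitz. Let $m:(0,\infty)\to(0,\infty)$ be monotone, with $A^{-1}m(t)\le m(2t)\le Am(t)$. Then
\[
\iint_{\{2r\le d(x)\}}|\varphi_r*h(x)|^2\,m(d(x))\,\frac{dx\,dr}r\le C(A)\int_{\{d>0\}}h^2\,m(d).
\]
\end{lem}

\begin{proof}
Let $D_j=\{2^j\le d<2^{j+1}\}$, and let $h_j$ be equal to $h$ in $D_{j-1}\cup D_j\cup D_{j+1}$ and to zero elsewhere. If $x\in D_j$ and $2r\le d(x)$, then $\varphi_r*h(x)=\varphi_r*h_j(x)$. We apply \eqref{planch} to $h_j$, multiply by $m(2^j)$ and sum over $j\in\mathbb Z$.
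\end{proof}

For a function $G$ on $\R^n\times(0,\infty)$ we put
\[
\|G\|_W^2:=\iint G^2\,W\,\frac{dx\,dr}r,\qquad SG(y):=\iint\varphi_r(y-x)\,G(x,r)\,\frac{dx\,dr}r .
\]
If $G$ is bounded and compactly supported in $\R^n\times(0,\infty)$, then $SG\in\Cc$. We will also use the function $\kappa(t):=\min\{t^{-s},t^{1-s}\}$. It is bounded, and
\begin{equation}\label{kappa}
\int_0^\infty\kappa(t)\,\frac{dt}t<\infty,\qquad r^s\min\{1,|y|/r\}=|y|^s\kappa(|y|/r).
\end{equation}

The next result is the key step. It is proved for each point of $\Omega$ separately, which is why the shape of $\Omega$ plays no role.

\begin{prop}\label{LP}
There is a constant $C$, depending only on $n$ and $s$, such that:
\begin{itemize}
\item[(i)] if $u\in\HH$ and $G(x,r)=\varphi_r*u(x)$, then $\|G\|_W\le C[u]$;
\item[(ii)] if $G$ is bounded and compactly supported, then $[SG]\le C\|G\|_W$.
\end{itemize}
\end{prop}

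\begin{proof}
We claim that
\begin{align}
\iint\frac{|\varphi_r*h(x)|^2}{(r+|x|)^{n+2s}}\,\frac{dx\,dr}r&\le C\int_{\R^n}\frac{h(y)^2}{|y|^{n+2s}}\,dy,\label{an}\\
\int_{\R^n}\frac{|SG(y)-SG(0)|^2}{|y|^{n+2s}}\,dy&\le C\iint\frac{G(x,r)^2}{(r+|x|)^{n+2s}}\,\frac{dx\,dr}r.\label{syn}
\end{align}
Since $\int\varphi=0$, part (i) follows by applying \eqref{an} to $h=u(z+\cdot)-u(z)$ and integrating over $z\in\Omega$. Part (ii) follows in the same way from \eqref{syn}, applied to $G(z+\cdot,\cdot)$.

In \eqref{an}, the region $2r\le|x|$ is covered by Lemma~\ref{local} with $d(x)=|x|$ and $m(t)=t^{-n-2s}$. If $|x|<2r$, then $|\varphi_r*h(x)|^2\le Cr^{-n}\int_{B_{3r}}h^2$. Thus the remaining region contributes at most
\[
C\int_0^\infty r^{-n-2s}\int_{B_{3r}}h^2\,dy\,\frac{dr}r=C\int_{\R^n}\frac{h(y)^2}{|y|^{n+2s}}\,dy .
\]

To prove \eqref{syn}, let $G_1=G\chi_{\{2r\le|x|\}}$ and $G_2=G-G_1$. Then $SG_1(0)=0$. For $h\in C^\infty_c(\R^n\setminus\{0\})$, Lemma~\ref{local} with $m(t)=t^{n+2s}$ gives
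\[
\Big|\int h\,SG_1\Big|^2=\Big|\iint G_1\,(\varphi_r*h)\,\frac{dx\,dr}r\Big|^2
\le C\iint\frac{G_1^2}{|x|^{n+2s}}\,\frac{dx\,dr}r\ \int h^2|y|^{n+2s}dy .
\]
By duality, this is \eqref{syn} for $G_1$.

For $G_2$, let $a(r)^2=r^{-n-2s}\int_{B_{2r}}G(x,r)^2dx$, with $a\ge0$. We have
\begin{equation}\label{diff}
|\varphi_r(y-x)-\varphi_r(x)|\le Cr^{-n}\min\{1,|y|/r\}
\end{equation}
and $r^{-n}\int_{B_{2r}}|G|\,dx\le Cr^sa(r)$. By \eqref{kappa} and the Cauchy--Schwarz inequality,
\[
\frac{|SG_2(y)-SG_2(0)|^2}{|y|^{2s}}\le C\Big(\int_0^\infty\kappa(|y|/r)\,a(r)\,\frac{dr}r\Big)^2\le C\int_0^\infty\kappa(|y|/r)\,a(r)^2\,\frac{dr}r .
\]
Integration against $|y|^{-n}dy$ bounds the left side of \eqref{syn} for $G_2$ by $C\int_0^\infty a^2\,\frac{dr}r$. This completes the proof.
\end{proof}

\subsection{Approximation by test functions}

\begin{lem}\label{dense}
For every $u\in\HH$ there are $v_j\in\Cc$ with $[u-v_j]\to0$.
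\end{lem}

\begin{proof}
Let $G_j$ be equal to $\varphi_r*u(x)$ in $\{1/j<r<j,\ |x|<2j\}$ and to zero elsewhere, and let $v_j=SG_j$. By Proposition~\ref{LP}, $v_j$ is a Cauchy sequence in $\HH/\R$. By Lemma~\ref{basic}, $v_j-\bar v_j$ converges to some $v$, in energy and in $L^2_\omega$. We must show that $u-v$ is constant.

Let $h\in C^\infty_c(B_R)$ with $\int h=0$. The function $\varphi_r*h$ is supported in $B_{R+r}$, so for $j>R$
\begin{equation}\label{pair}
\int(v_j-\bar v_j)\,h=\int_{1/j}^j\int(\varphi_r*u)(\varphi_r*h)\,\frac{dx\,dr}r=\int u\,h^{(j)} .
\end{equation}
The function $\varphi_r*\varphi_r*h$ is supported in $B_{R+2r}$. It is bounded by $Cr$ because $\int\varphi=0$, and by $Cr^{-n-1}$ because $\int h=0$. Hence its norm in $L^2(\omega^{-1}dx)$ is at most $C\min\{r,r^{s-1}\}$. It follows that $h^{(j)}$ converges in that space, and the limit is $h$ by \eqref{cald}. Passing to the limit in \eqref{pair}, we find $\int(u-v)h=0$ for all such $h$.
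\end{proof}

\section{The elliptic problem}\label{S3}

\subsection{Existence and uniqueness of weak solutions}

In this subsection $F$ can be any element of $H^{-N}(\R^n)$, for some $N$, and $\int Fv$ denotes the duality pairing. This class contains $L^1(\R^n)+L^2(\R^n)$ and all finite measures.

\begin{defi}\label{defweak}
A function $u\in\HH$ is a \emph{weak solution} of \eqref{N} if it satisfies \eqref{weak}.
\end{defi}

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a nonempty open set and $F\in H^{-N}(\R^n)$. Then \eqref{N} has a weak solution $u$ if and only if $\I(F)<\infty$. The solution is unique up to an additive constant, and
\[C^{-1}\I(F)\le\E(u,u)\le C\,\I(F),\]
where $C$ depends only on $n$ and $s$.
\end{thm}

\begin{proof}
Assume that $\I(F)<\infty$ and let $v\in\Cc$. By \eqref{cald}, the Cauchy--Schwarz inequality and Proposition~\ref{LP}(i),
\[
\Big|\int Fv\Big|=\lim_{j\to\infty}\Big|\int_{1/j}^j\int(\varphi_r*F)(\varphi_r*v)\,\frac{dx\,dr}r\Big|\le C\,\I(F)^{1/2}[v].
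\]
By Lemma~\ref{dense}, $F$ extends to a bounded functional on $\HH/\R$. The Riesz theorem gives a weak solution with $\E(u,u)\le C\I(F)$.

Conversely, let $u$ be a weak solution and let $E\subset\R^n\times(0,\infty)$ be compact. The function $G=\chi_E\,(\varphi_r*F)/W$ is bounded. We test \eqref{weak} with $SG$ and use Proposition~\ref{LP}(ii):
\[
\|G\|_W^2=\iint_E\frac{|\varphi_r*F|^2}W\,\frac{dx\,dr}r=\int F\,SG=\E(u,SG)\le C[u]\,\|G\|_W .
\]
Since $E$ is arbitrary, $\I(F)\le C[u]^2$.

Finally, the difference of two weak solutions is $\E$-orthogonal to $\Cc$. It is therefore constant, by Lemma~\ref{dense}.
\end{proof}

\subsection{The compatibility condition}

In a large set, flux can escape to infinity at finite cost. This is excluded exactly when
\begin{equation}\label{P}
\int_1^\infty\frac{dr}{r^{n+1}\,W(0,r)}=\infty .
\end{equation}
Every set of finite measure satisfies \eqref{P}, since $W(0,r)\le|\Omega|\,r^{-n-2s}$.

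\begin{prop}\label{parab}
If \eqref{P} holds, then every $F\in L^1(\R^n)$ with $\I(F)<\infty$ satisfies $\int F=0$. If \eqref{P} fails, then $\I(F)<\infty$ for all $F\in\Cc$. In both cases, $\I(F)<\infty$ for all $F\in\Cc$ with $\int F=0$.
\end{prop}

\begin{proof}
Note that $W(x,r)$ is comparable to $W(0,r)$ for $|x|<2r$.

Let $F\in L^1(\R^n)$ with $\int F\ne0$. As $r\to\infty$,
\[r^n(\varphi_r*F)(r\xi)=\int\varphi(\xi-y/r)F(y)\,dy\longrightarrow\varphi(\xi)\int F,\]
uniformly in $\xi$. Thus $\int_{B_r}|\varphi_r*F|^2\ge cr^{-n}$ for large $r$, and \eqref{P} forces $\I(F)=\infty$.

Now let $F\in C^\infty_c(B_R)$, with $R\ge1$. For $r\le R$, the function $\varphi_r*F$ is supported in $B_{2R}$, where $W(x,r)\ge W(0,3R)$. So these values of $r$ give a finite contribution to $\I(F)$, by \eqref{planch}. For $r>R$ we have $|\varphi_r*F|\le Cr^{-n}\chi_{B_{2r}}$, which proves the second claim. If $\int F=0$, this bound improves to $Cr^{-n-1}\chi_{B_{2r}}$. Since $W(0,r)\ge cr^{-n-2s}$ for $r\ge1$, the contribution of $r>R$ is then at most $C\int_R^\infty r^{2s-3}dr<\infty$.
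\end{proof}

Under the compatibility condition, many more test functions are admissible. From now on, $T_k(t):=\max\{-k,\min\{t,k\}\}$.

\begin{lem}\label{test}
Let $F\in L^1(\R^n)$ with $\int F=0$, and let $u$ be a weak solution. Then $\E(u,v)=\int Fv$ for every $v\in\HH$ such that $Fv\in L^1(\R^n)$.
\end{lem}

\begin{proof}
Suppose first that $v$ is bounded. By Lemmas~\ref{dense} and~\ref{basic}, there are $v_j\in\Cc$ and $c_j\in\R$ such that $v_j+c_j\to v$ in energy and a.e. Let $\Theta:\R\to\R$ be smooth, bounded and $1$-Lipschitz, with $\Theta(v)=v$, and let $w_j=\Theta(v_j+c_j)$. Then $w_j-\Theta(c_j)\in\Cc$, and so $\E(u,w_j)=\int Fw_j$. We pass to the limit by Lemma~\ref{basic} and dominated convergence.

In the general case, we apply this to $T_k(v)$ and let $k\to\infty$ in the same way.
\end{proof}

\begin{rem}
Let $\Omega$ be bounded, $f\in L^2(\Omega)$ and $g\in L^1(\R^n\setminus\Omega)$. Then $\HH$ is the space $H^s_{\Omega,0}$ of \cite{DRV}, by Lemma~\ref{basic}. The test functions in \cite[Definition 3.6]{DRV} are those $v\in\HH$ with $\int|g|v^2<\infty$. They include $\Cc$, and they satisfy $Fv\in L^1(\R^n)$. By Proposition~\ref{parab} and Lemma~\ref{test}, that definition is equivalent to Definition~\ref{defweak}.
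\end{rem}

\subsection{Lipschitz domains}

\begin{cor}\label{lip}
Let $\Omega$ be a bounded Lipschitz domain, $f\in L^2(\Omega)$, $g\in L^1(\R^n\setminus\Omega)$ and $d(x)=\mathrm{dist}(x,\Omega)$. Then \eqref{N} has a weak solution if and only if \eqref{comp} holds and
\begin{equation}\label{two}
g\chi_{\R^n\setminus\Omega}\in H^{-s}(\R^n),\qquad\int_{\R^n\setminus\Omega}g^2\,d^{2s}(1+d)^n<\infty .
\end{equation}
\end{cor}

\begin{proof}
Let $m(t)=t^{2s}(1+t)^n$. Since $f\in L^2(\Omega)$, the first condition in \eqref{two} is equivalent to $F\in H^{-s}(\R^n)$.

Suppose that a weak solution exists. Then \eqref{comp} holds, by Theorem~\ref{main} and Proposition~\ref{parab}. Also, $|\int Fv|\le C[v]\le C\|v\|_{H^s(\R^n)}$ for $v\in\Cc$. If $v$ is supported in $\R^n\setminus\overline\Omega$, then
\[[v]^2=\int v(y)^2\int_\Omega K\,dx\,dy\le C\int\frac{v^2}{m(d)} .\]
Both conditions in \eqref{two} follow by duality.

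For the converse, recall that $|\Omega\cap B_t(z)|\ge c\min\{t,1\}^n$ for $z\in\overline\Omega$ and $t>0$. Taking $z$ nearest to $x$ and $t=r+d(x)$, we obtain
\[1/W(x,r)\le C\,m(r+d(x)).\]
We split $\I(F)$ into three parts. By Lemma~\ref{local}, the region $2r\le d(x)$ contributes at most $C\int g^2m(d)$. By Plancherel's theorem, the region $d(x)<2r$, $r\le1$ contributes at most
\[C\int_0^1r^{2s}\|\varphi_r*F\|_{L^2}^2\,\frac{dr}r\le C\|F\|_{H^{-s}(\R^n)}^2 .\]
In the region $d(x)<2r$, $r>1$, we have $1/W\le Cr^{n+2s}$, and $x$ ranges over a set of measure at most $Cr^n$. By \eqref{comp} and \eqref{diff},
\[|\varphi_r*F|\le Cr^{-n}\int\min\{1,|y|/r\}\,|F(y)|\,dy .\]
In view of \eqref{kappa}, this last region contributes at most
\[C\int_1^\infty\Big(\int\kappa(|y|/r)\,|y|^s|F(y)|\,dy\Big)^2\,\frac{dr}r .\]
Take $R$ with $\Omega\subset B_{R/2}$. By Minkowski's inequality, the points $y\in B_R$ give at most $C\|F\|_{L^1}^2$. For the other points we use the Cauchy--Schwarz inequality with respect to the measure $\kappa(|y|/r)|y|^{-n}dy$, whose mass is finite and independent of $r$. They give at most $C\int_{\R^n\setminus B_R}g^2|y|^{n+2s}dy$, which is finite by \eqref{two}. Hence $\I(F)<\infty$, and Theorem~\ref{main} applies.
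\end{proof}

\begin{rem}\label{power}
As an example, take $g=d^{-\alpha}\chi_{\{0<d<1\}}$ with $0<\alpha<1$, so that $g$ is integrable, and choose $f\in L^2(\Omega)$ satisfying \eqref{comp}. Then a weak solution exists if and only if $\alpha<s+\frac12$.

Indeed, this inequality is equivalent to the second condition in \eqref{two}. When it holds, we can pick $0<t<\min\{s,\frac12\}$ with $\alpha<t+\frac12$, so that $gd^t\in L^2$. The first condition then follows from Hardy's inequality $\|v/d^t\|_{L^2(\{0<d<1\})}\le C\|v\|_{H^t(\R^n)}$, which holds for Lipschitz boundaries and $0<t<\frac12$; see \cite[Section 1.4]{Gr}.
\end{rem}

\section{Integrable data}\label{S4}

Remark~\ref{power} shows that \eqref{comp} alone does not give a solution of finite energy. We therefore adapt the notion of entropy solution from \cite{BBGGPV}.

\begin{defi}
Let $F\in L^1(\R^n)$. A measurable function $u:\R^n\to\R$ is an \emph{entropy solution} of \eqref{N} if, for every $k>0$ and every bounded $v\in\HH$, we have $T_k(u-v)\in\HH$ and
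\begin{equation}\label{ent}
\E\big(u,T_k(u-v)\big)\le\int F\,T_k(u-v).
\end{equation}
\end{defi}

The left side of \eqref{ent} is well defined. It is the sum of $\E(v,T_k(u-v))$, which is finite, and of $\E(u-v,T_k(u-v))$, whose integrand is nonnegative.

\begin{lem}\label{apriori}
Let $u:\R^n\to\R$ be measurable and $M\ge0$. Assume that $\E(u,T_k(u-a))\le kM$ for all $k>0$ and $a\in\R$. Then $u\in L^1_\omega$, and for every $v\in\Cc$
\[
\|u-\bar u\|_{L^1_\omega}\le CM,\qquad\iint_{Q_\Omega}|\delta u|\,|\delta v|\,K\le C_vM .
\]
The constants do not depend on $u$ or $M$.
\end{lem}

\begin{proof}
It suffices to treat $M>0$, and by homogeneity we take $M=1$. After adding a constant to $u$, each of the sets $\{u\le0\}$ and $\{u\ge0\}$ fills at least half of $B_*$. By assumption,
\begin{equation}\label{flux}
\int_\Omega\int_{\R^n}\delta u\ \frac{\delta T_k(u)}k\,K\,dy\,dx\le C\qquad\textrm{for all }k>0 .
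\end{equation}
If $u(x)\le0<u(y)$, then $\delta u\,\delta T_k(u)/k\ge u(y)$ for small $k$. We restrict \eqref{flux} to $x\in B_*\cap\{u\le0\}$ and let $k\to0$. Fatou's lemma and \eqref{Kw} give $\int u^+\omega\le C$. The same argument applies to $u^-$. Hence $\|u\|_{L^1_\omega}\le C$, which proves the first estimate.

Let $v$ be supported in $B_{R/2}$, with $R\ge1$. Constants now depend on $v$ as well. For $x\notin B_R$ and $y\in B_{R/2}$ we have $K\le C\omega(x)$, so these pairs are controlled by $\|u\|_{L^1_\omega}$. It remains to prove that
\begin{equation}\label{goal}
\int_{\Omega\cap B_R}\int_{\R^n}|\delta u|\min\{1,|x-y|\}\,K\,dy\,dx\le C .
\end{equation}
By the first part, there is a constant $t_0\ge1$, independent of $u$, such that $4\|u\|_{L^1(B_{R+1})}\le t_0|B_1|$. Let $t_j=2^jt_0$. We split $\Omega\cap B_R$ into the set $E_0$ where $|u|<2t_0$ and the sets $E_j$, $j\ge1$, where $t_j\le|u|<2t_j$. For $x\in E_j$ and $k=3t_j$ we have $|\delta T_k(u)|\ge\min\{|\delta u|,t_j\}$. So \eqref{flux} yields
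\begin{equation}\label{Pj}
\int_{E_j}\int_{\R^n}P_j\,K\,dy\,dx\le C,\qquad\textrm{where }P_j:=|\delta u|\min\{1,|\delta u|/t_j\}.
\end{equation}

Let $j\ge1$, $x\in E_j$ and $\rho=2^{-j/n}$. By Chebyshev's inequality and the choice of $t_0$, we have $|u(y)|\le t_j/2$ on at least half of $B_\rho(x)$. For such $y$, we have $P_j\ge t_j/4$ and $K\ge\rho^{-n-2s}$. Therefore \eqref{Pj} implies
\begin{equation}\label{Ej}
t_j|E_j|\le C\,2^{-2sj/n},
\end{equation}
and this bound is trivial for $j=0$.

Now let $\sigma\in(0,1]$ and $x\in E_j$. For $|x-y|<\sigma$ we use the inequality
\[|\delta u|\,|x-y|\le\sigma P_j+\sigma^{-1}t_j|x-y|^2 .\]
It is obvious when $|\delta u|\ge t_j$, and it is Young's inequality otherwise. For $|x-y|\ge\sigma$ we use $K\le C\sigma^{-n-2s}\omega(y)$ and $|\delta u|\le2t_j+|u(y)|$. By \eqref{Pj} and \eqref{Ej}, the contribution of $E_j$ to \eqref{goal} is at most
\[
C\sigma+C\,t_j|E_j|\,(\sigma^{1-2s}+\sigma^{-n-2s})\le C\big(\sigma+\sigma^{-n-2s}\,2^{-2sj/n}\big).
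\]
We choose $\sigma^{n+2s+1}=2^{-2sj/n}$ and sum the resulting geometric series.
\end{proof}

\begin{lem}\label{smooth}
Let $F\in\Cc$ with $\int F=0$. Then \eqref{N} has a weak solution $u$. It is bounded, and $\|u-\bar u\|_{L^1_\omega}\le C\|F\|_{L^1}$.
\end{lem}

\begin{proof}
The solution exists by Theorem~\ref{main} and Proposition~\ref{parab}. By Lemma~\ref{test}, it satisfies the assumption of Lemma~\ref{apriori} with $M=\|F\|_{L^1}$. This gives the estimate.

Let $h\in\Cc$ with $\int h=0$, and let $u_h$ be the weak solution with datum $h$ and $\bar u_h=0$. By Lemma~\ref{test} and the estimate for $u_h$,
\[\Big|\int uh\Big|=|\E(u_h,u)|=\Big|\int Fu_h\Big|\le C_F\|h\|_{L^1}.\]
Subtracting from $h$ a multiple of a fixed test function of integral one, we get a bound of the same form for all $h\in\Cc$. Hence $u$ is bounded.
\end{proof}

\begin{thm}\label{L1}
Let $\Omega\subset\R^n$ be a nonempty open set, $f\in L^1(\Omega)$ and $g\in L^1(\R^n\setminus\Omega)$. Then \eqref{N} has an entropy solution $u$ if and only if \eqref{comp} holds. In that case:
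\begin{itemize}
\item[(i)] $u$ is unique up to an additive constant, $u-\bar u$ depends linearly on $F$, and $\|u-\bar u\|_{L^1_\omega}\le C\|F\|_{L^1}$;
\item[(ii)] $u$ satisfies \eqref{weak} with absolutely convergent integrals, and in particular $\mathcal N_su=g$ a.e.\ in $\R^n\setminus\overline\Omega$;
\item[(iii)] $u$ is a weak solution if and only if $\I(F)<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: necessity.} Taking $k=1$ and a constant $v=a$ in \eqref{ent}, we find $\int F\,T_1(u-a)\ge0$. Letting $a\to\pm\infty$ gives $\int F=0$.
\medskip

\emph{Step 2: existence.} Assume \eqref{comp}. Take $F_j\in\Cc$ with $\int F_j=0$ and $F_j\to F$ in $L^1(\R^n)$. Let $u_j$ be the corresponding weak solutions, with $\bar u_j=0$. By Lemma~\ref{smooth} and linearity, $u_j$ converges to some $u$ in $L^1_\omega$. After passing to a subsequence, it also converges a.e.

Fix $k>0$ and a bounded $v\in\HH$. Let $w_j=T_k(u_j-v)$ and $w=T_k(u-v)$. By Lemma~\ref{test},
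\begin{equation}\label{wj}
\E(w_j,w_j)\le\E(u_j-v,w_j)=\int F_jw_j-\E(v,w_j).
\end{equation}
Hence $[w_j]$ is bounded. By Lemma~\ref{basic}, $w\in\HH$ and the right side of \eqref{wj} tends to $\int Fw-\E(v,w)$. Fatou's lemma, applied to $\E(u_j-v,w_j)$, now gives \eqref{ent}.
\medskip

\emph{Step 3: uniqueness and further properties.} Let $u$ be any entropy solution. Since $u_j$ is bounded, we may take $v=u_j+a$ in \eqref{ent}. Subtracting the equation for $u_j$, by means of Lemma~\ref{test}, we obtain
\[\E\big(u-u_j,T_k(u-u_j-a)\big)\le k\,\|F-F_j\|_{L^1}.\]
So Lemma~\ref{apriori} applies to $u-u_j$. Its first estimate shows that $u_j\to u-\bar u$ in $L^1_\omega$, and (i) follows from this and Lemma~\ref{smooth}. Its second estimate shows that, for $v\in\Cc$, the integral $\E(u,v)$ converges absolutely and
\[\E(u,v)=\lim_{j\to\infty}\E(u_j,v)=\int Fv .\]
If $v$ is supported in $\R^n\setminus\overline\Omega$, then $\E(u,v)=\int v\,\mathcal N_su$ by Fubini's theorem. This proves (ii).

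Finally, under \eqref{comp} every weak solution is an entropy solution, by Lemma~\ref{test}. Thus (iii) follows from (i) and Theorem~\ref{main}.
\end{proof}

\begin{rem}
Constants are admissible in \eqref{ent}, and this rules out any flux at infinity. For this reason Theorem~\ref{L1} requires \eqref{comp} even when \eqref{P} fails.
\end{rem}

\section{An example of nonuniqueness}\label{S5}

\begin{thm}\label{nonuniq}
Let $n\ge2$ and $s\in(\frac12,1)$. There are a bounded Lipschitz domain $\Omega\subset\R^n$ and a function $u\in L^1_\omega$, not constant in $\Omega$, such that for every $v\in\Cc$ the integral $\E(u,v)$ converges absolutely and vanishes.
\end{thm}

We first construct a singular homogeneous solution outside a thin cone. Let $\mathbb S$ be the unit sphere. For small $\epsilon>0$, set
\[
Z:=\{\theta\in\mathbb S:|\theta-e_n|\le\epsilon\},\quad\Gamma:=\{x\ne0:x/|x|\notin Z\},\quad\Sigma:=(\mathbb S\times\mathbb S)\setminus(Z\times Z).
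\]
We write $\E_\Gamma$ for the form $\E$ associated with the open set $\Gamma$.

\begin{lem}\label{cone}
Let $n\ge2$ and $s\in(\frac12,1)$. If $\epsilon$ is small, there are $\beta\in(0,1)$ and $a\in L^2(\mathbb S)$, not a.e.\ zero in $\mathbb S\setminus Z$, with
\begin{equation}\label{aH}
\iint_\Sigma\frac{|a(\theta)-a(\tau)|^2}{|\theta-\tau|^{n-1+2s}}\,d\theta\,d\tau<\infty
\end{equation}
and with the following property. If $U(x):=|x|^{2s-n-\beta}a(x/|x|)$, then $\E_\Gamma(U,v)$ converges absolutely and vanishes for all $v\in\Cc$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to the sphere.} For $-n<\alpha<2s$ and distinct $\theta,\tau\in\mathbb S$, let
\[k_\alpha(\theta,\tau):=\int_0^\infty\frac{t^{\alpha+n-1}}{|\theta-t\tau|^{n+2s}}\,dt .\]
Since $|\theta-t\tau|^2=(t-1)^2+t|\theta-\tau|^2$, this kernel is symmetric, and $k_0$ is comparable to $|\theta-\tau|^{1-n-2s}$. The substitution $t\mapsto1/t$ gives $k_\alpha=k_{2s-n-\alpha}$.

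For $\beta\in[0,1]$ we put $\gamma:=n-2s+\beta\in(0,n)$. Then $k_{-\gamma}=k_\beta$, and
\[
j_\beta:=k_\beta-k_0=\frac12\int_0^\infty\frac{(t^\beta-1)(1-t^{-\gamma})\,t^{n-1}}{|\theta-t\tau|^{n+2s}}\,dt .
\]
The numerator is nonnegative, increases with $\beta$, and is $O((t-1)^2)$ near $t=1$. Since $n+2s>3$, we get
\begin{equation}\label{jb}
0\le j_\beta\le j_1\le C|\theta-\tau|^{3-n-2s}.
\end{equation}
The right side is integrable over $\tau\in\mathbb S$. Writing $\delta a=a(\theta)-a(\tau)$, we define
\[
D(a,b):=\frac12\iint_\Sigma\delta a\,\delta b\,k_0,\qquad J_\beta(a,b):=\iint_\Sigma a(\theta)\,b(\tau)\,j_\beta .
\]
By \eqref{jb}, Schur's test and dominated convergence, $J_\beta$ is a bounded form on $L^2(\mathbb S)$ that depends continuously on $\beta$ in norm. It is compact, being a norm limit of forms with bounded kernels.

Let $a\in L^2(\mathbb S)$ with $D(a,a)<\infty$, and let $U=|x|^\alpha a(x/|x|)$ with $\alpha\in\{\beta,-\gamma\}$. Let $v$ be such that $b(\theta):=\int_0^\infty v(r\theta)\,r^{\alpha+n-2s-1}dr$ converges absolutely and is Lipschitz. For $\theta\ne\tau$, the substitution $\rho=tr$ gives
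\[
\int_0^\infty\!\!\int_0^\infty\frac{(U(r\theta)-U(\rho\tau))\,v(r\theta)}{|r\theta-\rho\tau|^{n+2s}}\,(r\rho)^{n-1}d\rho\,dr=b(\theta)\big(a(\theta)k_0-a(\tau)k_\beta\big).
\]
We add the same identity with $\theta$ and $\tau$ exchanged, and integrate over $\Sigma$. The result is
\begin{equation}\label{polar}
\E_\Gamma(U,v)=c_{n,s}\big(D(a,b)-J_\beta(a,b)\big),
\end{equation}
provided that the left side converges absolutely. This computation is also valid with $Z$ replaced by the empty set.
\medskip

\emph{Step 2: choice of $\beta$ and $a$.} Let $X$ be the space of those $a\in L^2(\mathbb S)$ that are odd in $\theta_1$ and satisfy $D(a,a)<\infty$. Such functions have zero mean and $k_0\ge c$, so $\|a\|_{L^2(\mathbb S)}^2\le C\,D(a,a)$. Hence $X$ is a Hilbert space with scalar product $D$, and
\[\mu(\beta):=\sup_{a\in X\setminus\{0\}}\frac{J_\beta(a,a)}{D(a,a)}\]
is continuous on $[0,1]$, with $\mu(0)=0$.

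We claim that $\mu(1)>1$. Consider $U=x_1$ and $v=x_1\chi(|x|)$, where $\chi\in C^\infty_c(0,\infty)$ is nonnegative and nonzero. Then $a=a_0:=\theta_1$, and $b$ is a positive multiple of $a_0$. The integral of $\delta U\,\delta v\,K$ over $\R^{2n}$ converges absolutely because $s>\frac12$. It vanishes, as one sees by writing $y=x+h$ and integrating first in $x$. By \eqref{polar} with $Z$ empty, the integrals defining $D(a_0,a_0)$ and $J_1(a_0,a_0)$ agree when extended to all of $\mathbb S\times\mathbb S$. Therefore
\begin{align*}
J_1(a_0,a_0)-D(a_0,a_0)&=\frac12\iint_{Z\times Z}|\theta_1-\tau_1|^2k_0-\iint_{Z\times Z}\theta_1\tau_1\,j_1\\
&\ge c\,\epsilon^{n+1-2s}-C\epsilon^{n+1}.
\end{align*}
Here we used \eqref{jb} and the bounds $k_0\ge c\,\epsilon^{1-n-2s}$ and $|\theta_1\tau_1|\le\epsilon^2$ in $Z\times Z$. The claim follows for small $\epsilon$.

We now fix $\beta\in(0,1)$ with $\mu(\beta)=1$. By compactness the supremum is attained at some $a\in X\setminus\{0\}$, and
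\begin{equation}\label{EL}
D(a,b)=J_\beta(a,b)
\end{equation}
for all $b\in X$. Both sides vanish when $b$ is even in $\theta_1$, so \eqref{EL} holds for every Lipschitz $b$. Clearly $a$ satisfies \eqref{aH}. Since $J_\beta(a,a)>0$, it cannot vanish a.e.\ outside $Z$.
\medskip

\emph{Step 3: the equation.} Let $U=|x|^{-\gamma}a(x/|x|)$ and $v\in\Cc$. To check absolute convergence it suffices, by symmetry, to consider $x=r\theta$ and $y=tr\tau$ with $t\le1$. For large $r$ we have $\delta v=0$ unless $t<\frac12$. Hence $|\delta v|\le C\min\{1,r\}\,|\theta-t\tau|$ for all $r$, and $\iint_{Q_\Gamma}|\delta U||\delta v|K$ is at most
\[
C\int_0^\infty\frac{\min\{1,r\}}{r^{1+\beta}}\,dr\ \iint_\Sigma\int_0^1\frac{|\delta a|+(t^{-\gamma}-1)|a(\tau)|}{|\theta-t\tau|^{n+2s-1}}\,t^{n-1}dt\,d\theta\,d\tau .
\]
The integral in $r$ is finite because $0<\beta<1$. Since $\gamma<n$, the integral in $t$ is at most
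\[
C\,|\delta a|\,|\theta-\tau|^{2-n-2s}+C\,|a(\tau)|\,|\theta-\tau|^{3-n-2s}.
\]
By Young's inequality this is bounded by $C|\delta a|^2k_0+C(1+|a(\tau)|)|\theta-\tau|^{3-n-2s}$, which is integrable over $\Sigma$.

Finally, $b(\theta)=\int_0^\infty(v(r\theta)-v(0))\,r^{-1-\beta}dr$ converges absolutely and is Lipschitz. So \eqref{polar} applies to $v-v(0)$, and \eqref{EL} gives $\E_\Gamma(U,v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonuniq}]
Let $\Omega=\Gamma\cap B_1$, which is a bounded Lipschitz domain. Let $U$ be given by Lemma~\ref{cone}, and $\gamma=n-2s+\beta$. Since $0<\gamma<n$, we have $U\in L^1_\omega$. Take radial cutoff functions $\eta\in C^\infty_c(B_{1/2})$ and $\zeta\in C^\infty_c(B_{1/8})$, with $\eta=1$ in $B_{1/4}$ and $\zeta=1$ near the origin. For $v\in\Cc+\R$ we write $\E(U,v)=\E(U,\eta v)+\ell(v)$, where
\[
\ell(v):=\E\big(\zeta U,(1-\eta)v\big)+\E\big((1-\zeta)U,(1-\eta)v\big).
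\]
Subtracting $\E_\Gamma(U,\eta v)=0$, we find $\E(U,\eta v)=\int F_1v$, with
\[
F_1(x):=-c_{n,s}\,\eta(x)\,\chi_{\R^n\setminus\Gamma}(x)\int_{\Gamma\setminus B_1}\delta U\,K\,dy .
\]
Since $|F_1|\le C(1+|U|)\chi_{B_{1/2}}$, this function is integrable.

We claim that $|\ell(v)|\le C(\|v\|_{L^2_\omega}+[v])$ for all $v\in\HH$. In the first term of $\ell$ the two functions have separated supports, so this term is at most $C\|\zeta U\|_{L^1}\|v\|_{L^1_\omega}$. For the second term, let $V=(1-\zeta)U$, $\theta=x/|x|$ and $\tau=y/|y|$. Then
\[|\delta V|\le C\min\{1,|x-y|\}\,|a(\theta)|+C\,|a(\theta)-a(\tau)| .\]
Consequently $[V]^2\le C\|a\|_{L^2(\mathbb S)}^2+C\,D(a,a)\int_0^1r^{n-1-2s}dr<\infty$. In the same way, $[(1-\eta)v]\le C(\|v\|_{L^2(\Omega)}+[v])$. This proves the claim.

Taking $v=1$ gives $\int F_1+\ell(1)=0$. After moving a multiple of a fixed test function from $F_1$ to $\ell$, we may assume that $\int F_1=\ell(1)=0$. Let $u_1$ be an entropy solution with datum $F_1$. By Lemma~\ref{basic} and the Riesz theorem, there is $u_2\in\HH$ with $\E(u_2,\cdot)=\ell$. We set
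\[u:=U-u_1-u_2 .\]
By Theorem~\ref{L1}(ii), the integral $\E(u,v)$ converges absolutely and vanishes for every $v\in\Cc$.

It remains to see that $u$ is not constant in $\Omega$. Let $q=n/(n-2s)$. Since $\Omega$ is bounded and Lipschitz, $H^s(\Omega)$ embeds continuously in $L^{2q}(\Omega)$; see \cite[Theorems 5.4 and 6.7]{DPV}. Thus $u_2\in L^{2q}(\Omega)$. From \eqref{ent} with $v=0$, and from $u_1\in L^1(\Omega)$, we get $\|T_k(u_1)\|_{H^s(\Omega)}^2\le Ck$. It follows that
\[|\Omega\cap\{|u_1+u_2|>k\}|\le Ck^{-q}\qquad\textrm{for }k\ge1 .\]
On the other hand, $a$ is not a.e.\ zero outside $Z$, so $|\Omega\cap\{|U|>k\}|\ge ck^{-n/\gamma}$ for large $k$. Since $n/\gamma<q$, the function $u$ is unbounded in $\Omega$.
\end{proof}

\section{Comparison with previous works}\label{S6}

The existence theorem of \cite{DRV} has been extended in several ways. Foghem and Kassmann \cite{FK} treat general L\'evy kernels in bounded domains. For the fractional Laplacian they solve \eqref{N} when $\int g^2(1+|x|)^{n+2s}<\infty$, and they exhibit a datum outside this class with no weak solution. See also Bersetche and Borthagaray \cite{BB}.

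Grube and Hensiek \cite{GH} describe the trace space of a bounded $C^{1,1}$ domain, following \cite{DK,BGPR}, and solve the problem for $g$ in its dual. Their trace inequality in Lipschitz domains gives solvability when $\int g^2d^s(1+d)^{n+s}<\infty$. For this class of data, Ma and Yang \cite{MY} recently proved further Sobolev regularity and non-tangential estimates; their paper also reviews their earlier construction of Neumann functions in Lipschitz domains. Frerick, Vollmann and Vu \cite{FVV} and Frerick, Huschens and Vu \cite{FHV} develop a Hilbert space theory for very general kernels, based on Poincar\'e inequalities. Boundary regularity for $g=0$ is studied in \cite{AFR,DRVW}.

What is added here is the following:
\begin{itemize}
\item Theorem~\ref{main} computes the dual norm of the data, up to constants that depend only on $n$ and $s$. It requires no regularity, boundedness or connectedness of $\Omega$.
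\item Already in Lipschitz domains, Corollary~\ref{lip} improves on the weighted conditions above. For the data $g=d^{-\alpha}\chi_{\{0<d<1\}}$ with $0<\alpha<1$, those conditions read $\alpha<\frac12$ and $\alpha<\frac{1+s}2$. The exact range is $\alpha<s+\frac12$.
\item Theorem~\ref{L1} covers all integrable data, in all open sets.
\end{itemize}
Unlike \cite{GH}, we do not claim uniform constants as $s\to1$. We also leave open whether the nonuniqueness in Theorem~\ref{nonuniq} occurs for $s\le\frac12$, or for irregular sets on the line.

Several of our tools are classical. The reproducing formula \eqref{cald} is Calder\'on's \cite{Ca}, and the passage from analysis and synthesis estimates to duality follows the scheme of Frazier and Jawerth \cite{FJ}. Comparisons between $\int|\delta u|^2K\,dy$ and Littlewood--Paley functions go back to Stein \cite{St}. The one-point estimates \eqref{an} and \eqref{syn} are of the type familiar from two-microlocal analysis \cite{JM}.

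Entropy solutions were introduced in \cite{BBGGPV}; for the fractional Laplacian in $\R^n$ with integrable data, see \cite{AAB}. The decomposition into level sets in Lemma~\ref{apriori} follows the idea of Boccardo and Gallou\"et \cite{BG}. Theorem~\ref{nonuniq} is a nonlocal counterpart of Serrin's pathological solutions \cite{Se} and of the singular solutions at reentrant corners \cite{Gr}.

\end{document}
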